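\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\cD{{\mathcal D}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cJ{{\mathcal J}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\one{{\mathbf 1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corol}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[lemma]{Example}
\newtheorem*{defi}{Definition}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\rank}{rank}
\newcommand{\Indhom}{\Ind_{\rm hom}}
\newcommand{\IndGSV}{\Ind_{\rm GSV}}
\newcommand{\Indrad}{\Ind_{\rm rad}}
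\newcommand{\IndO}{\Ind_{\Omega}}

\begin{document}
\title{\bf The Homological Index of a Vector Field on an Arbitrary Complex Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(V,0)$ be any germ of a complex space and $X$ a holomorphic vector field on $V$ with an isolated zero. We prove that the Euler characteristic of the K\"ahler forms of $V$ under contraction with $X$ is a topological index of $X$, weighted by a constructible function which depends only on $V$. Whenever the local de Rham cohomology of $V$ is finite dimensional, its Euler characteristic is such a function. For an isolated complete intersection singularity this specializes to the equality of the homological index and the GSV-index. We also express the index by lengths and by polar multiplicities, with no hypothesis on $V$ or on the zeros of $X$ outside $V$.
\end{abstract}

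\section*{Introduction}

On a complex manifold, the index of a holomorphic vector field $X$ at an isolated zero has a topological and an algebraic description. It is a mapping degree, and it is the Euler characteristic of the complex obtained by contracting differential forms with $X$. On a singular space the two descriptions lead to different notions, and one wants to know how they are related.

Suppose first that $(V,0)$ is reduced of pure dimension $n>0$ with an isolated singularity, and that $X$ is tangent to $V$ with an isolated zero. G\'omez-Mont \cite{G} defined the {\em homological index} $\Indhom(X;V,0)$ as the Euler characteristic of
\[
0 \xleftarrow{} \cO_{V,0} \xleftarrow{i_X} \Omega^1_{V,0} \xleftarrow{i_X} \cdots \xleftarrow{i_X} \Omega^n_{V,0} \xleftarrow{} 0 ,
\]
and proved that on a hypersurface it equals the GSV-index of \cite{GSV}. Graf von Bothmer, Ebeling and G\'omez-Mont \cite{BEG} extended this to isolated complete intersection singularities. They also computed the index by linear algebra when the zero of $X$ is isolated in the ambient space.

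For other isolated singularities, Aleksandrov \cite{A} calculated the index on Cohen--Macaulay curves and graded normal surfaces, and Seade \cite[Question 8.5]{Se} asked what the difference between the homological and the radial index is. For the analogous indices of $1$-forms, Ebeling, Gusein-Zade and Seade \cite{EGS} proposed to compare the difference with the Euler characteristic of the de Rham complex, and did so for curves. On hypersurfaces with non-isolated singularities, the contraction complex was studied by Giraldo, G\'omez-Mont and Marde\v{s}i\'c \cite{GGM}.

Here we drop all hypotheses on $V$. It need not be a complete intersection, reduced or equidimensional, and its singular locus is arbitrary. To have finite dimensional homology one keeps the forms of all degrees, as in \cite{GGM}. We call
\[
\IndO(X;V,0):=\chi(\Omega^\bullet_{V,0},i_X)
\]
the {\em full homological index}. At an isolated singularity it differs from $\Indhom$ by the constant $\sum_{p>n}(-1)^p\dim\Omega^p_{V,0}$.

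On the topological side there is an index $\Ind(X;\alpha,0)$ for every constructible function $\alpha$ to which $X$ is tangent. It is defined by obstruction theory, see Section~\ref{ssConormal}. Informally, it counts the zeros of a perturbation of $X$ with the weights $\alpha$. The function $\one_V$ gives the radial index, and on an isolated complete intersection singularity the Euler characteristic of the Milnor fibre gives the GSV-index.

We show that {\em every} $V$ carries a constructible function $\alpha$ such that
\begin{equation}\label{eMain}
\IndO(X;V,0)=\Ind(X;\alpha,0)
\end{equation}
for all $X$ with an isolated zero (Theorem~\ref{tGeneral}). Moreover one can take
\begin{equation}\label{eAlpha}
\alpha(x)=\chi(\Omega^\bullet_{V,x},d)
\end{equation}
whenever the right hand side is defined at all points near $0$ (Theorem~\ref{tDeRham}). This is automatic if $V$ is reduced and $\dim\Sing V\le1$, and more generally if the vector fields on $V$ have finitely many orbits. For isolated singularities we obtain an answer to Seade's question which contains the theorem of \cite{BEG} (Corollary~\ref{cIsolated}). The de Rham cohomology can be infinite dimensional (Example~\ref{exInfinite}). In that case we construct $\alpha$ recursively and have no closed expression for it. Finally, if $I$ is the ideal generated by the components of $X$, then on every $V$
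\[
\IndO(X;V,0)=\sum_{p}(-1)^p\dim \Omega^p_{V,0}/I^{m-p}\Omega^p_{V,0}\qquad\text{for } m\gg0
\]
(Theorem~\ref{tLength}), and the index depends only on the integral closure of $I\cO_{V,0}$ (Corollary~\ref{cClosure}).

The proof in \cite{BEG} resolves the contraction complex by a double complex, the Gobelin, and deforms $V$ to its Milnor fibre. A general $V$ has no smoothing, so we work in the cotangent bundle instead. We attach a double complex of the same kind to every graded module on the hypersurface where the symbol of $X$ vanishes. For conormal spaces its Euler characteristic is an Euler obstruction. For the symbol of the exterior derivative it is the homological index. Kashiwara's index theorem for $\cD$-modules connects the two. The closest earlier use of the cotangent bundle is by Liao and Zhang \cite{LZ}, who write the Euler obstruction and the Schwartz, GSV and logarithmic indices as microlocal intersection numbers. Zach \cite{Z} computes the Euler obstruction of a $1$-form by a Koszul complex on the Nash transform.

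Section~\ref{sGobelin} contains the algebra. Section~\ref{sDeRham} proves (\ref{eMain}) with the weights (\ref{eAlpha}), and Section~\ref{sGeneral} treats spaces with no finiteness condition. Formulae and examples are collected in Section~\ref{sFormulae}.

\section{The Gobelin of a Graded Module}\label{sGobelin}

Let $U\subset\CC^N$ be a small ball around $0$ and $V\subset U$ a closed complex subspace through $0$ with ideal sheaf $\cJ$. By enlarging $N$ we arrange that $N\ge2$ and $\dim V<N$. Let $X=\sum X_i\,\partial/\partial x_i$ be a holomorphic vector field on $U$ with $X(\cJ)\subset\cJ$ whose only zero {\em on $V$} is $0$. We put
\[
\cO=\cO_{U,0},\quad \Omega^p=\Omega^p_{U,0},\quad I=(X_1,\dots,X_N)\subset\cO,\quad R=\cO[\xi_1,\dots,\xi_N],
\]
\[
\xi=\sum\xi_i\,dx_i,\qquad w=\sum X_i\xi_i .
\]
The ring $R$ is graded by the degree in the $\xi_i$, which are fibre coordinates on $T^*U$. Tensor products of modules are over $\cO$ unless indicated otherwise. The filtrations used in this section are finite in each total degree, so their spectral sequences converge.

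\subsection{Construction}

A finitely generated graded $R$-module is called {\em admissible} if it is annihilated by $w$ and by a power of $\cJ_0$. Graded subquotients of admissible modules are admissible.

\begin{defi}
The {\em Gobelin} of an admissible module $P$ is the complex $\cG(P)$ with
\[
\cG^i(P)=\bigoplus_{2j-p=i}P_j\otimes\Omega^p,\qquad \delta=\xi\wedge{}+i_X .
\]
\end{defi}

We have $\delta^2=w=0$. The name is taken from \cite{BEG}, where two Koszul complexes are interwoven in the same way. The number $\theta$ below is a graded form of Hochster's invariant \cite{H} for the hypersurface $w=0$.

\begin{lemma}\label{lTheta}
The total cohomology of $\cG(P)$ is finite dimensional. The number $\theta(P):=\chi(\cG(P))$ is additive in short exact sequences and invariant under shifts of the grading. It vanishes if $P$ has only finitely many non-zero components.
\end{lemma}

\begin{proof}
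Filter $\cG(P)$ by $j-p$. The associated graded complex is the Koszul complex of $\xi_1,\dots,\xi_N$ on $P$, whose cohomology is finitely generated over $\cO$. So the total cohomology of $\cG(P)$ is finitely generated over $\cO$. It is annihilated by a power of $\cJ_0$. It is also annihilated by $I$, because $dx_i\wedge$ is a homotopy from $X_i$ to zero. Hence it is finite dimensional.

The functor $\cG$ is exact, and a shift of $P$ shifts $\cG(P)$ by an even number. For the last assertion we may assume that $P$ lies in a single degree. Then $\cG(P)$ is the Koszul complex of $N$ elements on an $\cO$-module of dimension less than $N$, and its Euler characteristic is zero by \cite[Ch.~IV, A.3]{Ser}.
\end{proof}

\subsection{Modules Supported on Conormal Spaces}\label{ssConormal}

Let $E$ be a complex vector bundle of rank $r$ on an analytic space $Z$, and $s$ a section with compact zero set $K$. We write $\eu(E,s)\in H^{2r}(Z,Z\setminus K)$ for the pull-back of the Thom class. If $Z$ is reduced of pure dimension $r$, evaluation on the fundamental class gives an integer $\eu(E,s)[Z]$. It is invariant under proper modifications of $Z$, and under homotopies of $s$ whose zeros stay in a compact set. If $s$ takes values in a subbundle $E'$, then
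\begin{equation}\label{eWhitney}
\eu(E,s)=\eu(E',s)\cup c_{\rm top}(E/E').
\end{equation}

Let $S\subset V$ be a reduced equidimensional germ such that $X$ is tangent to its regular part. Then $X$ lifts to a section of the Nash bundle $\widetilde T$ on the Nash transform $\widetilde S$, and its {\em Euler obstruction} is
\[
\Eu(X;S,0)=\eu(\widetilde T,X)[\widetilde S].
\]
For smooth $S$ this is the Poincar\'e--Hopf index of $X|_S$, and for $S=\{0\}$ it is $1$. A radial field in place of $X$ gives the value at $0$ of MacPherson's function $\Eu_S$. These functions, for irreducible $S$, form a basis of the germs of constructible functions \cite{M}.

\begin{defi}
Let $\alpha=\sum a_S\Eu_S$. We say that $X$ is {\em tangent to $\alpha$} if it is tangent to each $S$ with $a_S\neq0$. In this case we put
\[
\Ind(X;\alpha,0)=\sum a_S\Eu(X;S,0).
\]
\end{defi}

The reading of this number as a weighted count of zeros comes from the proportionality theorem of Brasselet and Schwartz, see \cite[Ch.~8]{BSS}. If $V$ is reduced and equidimensional with an isolated singularity, then $\one_V=\Eu_V+(1-\Eu_V(0))\one_{\{0\}}$, and so
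\begin{equation}\label{eRadial}
\Ind(X;\one_V,0)=\Eu(X;V,0)-\Eu_V(0)+1=\Indrad(X;V,0).
\end{equation}

Now let $Z$ be a scheme projective over $\cO$, let $E$ be a vector bundle of rank $r\ge1$ on $Z$, and let $s$ be a section whose zeros lie in the closed fibre. For a coherent sheaf $\cF$ the Koszul complex $(\cF\otimes\Lambda^\bullet E^*,i_s)$, with $\cF$ in degree $0$, has finite dimensional hypercohomology. Its Euler characteristic $\kappa(\cF)$ is additive in $\cF$. The following local form of the Riemann--Roch theorem is standard, and we include a proof. Topological notions refer to the associated analytic spaces over a small $U$.

\begin{lemma}\label{lRR}
Suppose that the support of $\cF$ has dimension at most $r$. Let $Z_a$ be its $r$-dimensional components and $m_a$ the multiplicities of $\cF$ along them. Then $\kappa(\cF)=\sum m_a\eu(E,s)[Z_a]$.
\end{lemma}

\begin{proof}
If $D$ is a projective scheme over $\CC$ and $Q$ is a bundle of rank $q\ge\dim D$, then
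\begin{equation}\label{eHRR}
\sum_p(-1)^p\chi(D,\Lambda^pQ^*)=\int_Dc_q(Q)
\end{equation}
by \cite[Example 3.2.5 and Corollary 18.3.1]{F}. This is zero for $q>\dim D$.

We use induction on the dimension of the support. By additivity we may assume that $Z$ is integral of dimension at most $r$ and that $\cF=\cO_Z$. If $s=0$, then $Z$ is projective over $\CC$ and (\ref{eHRR}) is the assertion.

Otherwise let $b\colon\widehat Z\to Z$ be the blow-up of the zero scheme of $s$. Its exceptional divisor $D$ is projective over $\CC$, of dimension $\dim Z-1$. The sheaves $b_*\cO_{\widehat Z}/\cO_Z$ and $R^ib_*\cO_{\widehat Z}$, $i>0$, have supports of dimension less than $\dim Z$. By induction and the projection formula, $\kappa(\cO_Z)=\kappa(\cO_{\widehat Z})$. On $\widehat Z$ the section $s$ is the canonical section of a subbundle $\cO(D)\subset b^*E$. With $Q=b^*E/\cO(D)$, the homology sheaves of the Koszul complex are the $\Lambda^pQ^*|_D$. Hence
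\[
\kappa(\cO_Z)=\int_Dc_{r-1}(Q).
\]
This vanishes if $\dim Z<r$. If $\dim Z=r$, it equals $\eu(E,s)[Z]$ by (\ref{eWhitney}).
\end{proof}

We write $T^*_SU$ for the conormal space of $S$. Note that $w$ vanishes on $T^*_SU$ if and only if $X$ is tangent to $S$.

\begin{prop}\label{pConormal}
Let $P$ be admissible. Suppose that its support is a union of conormal spaces $T^*_SU$ of irreducible germs $S$, and let $n_S$ be the multiplicity of $P$ along $T^*_SU$. Then
\[
\theta(P)=\sum_S(-1)^{N-\dim S}\,n_S\Eu(X;S,0).
\]
\end{prop}

\begin{proof}
On $\PP=\Proj R$ let $E$ be the kernel of $\xi\colon\cO_\PP^N\to\cO_\PP(1)$, a bundle of rank $N-1$. Let $Z\subset\PP$ be defined by $w$ and a power of $\cJ_0$ annihilating $P$, and let $\cF$ be the sheaf associated with $P$. Then $X$ is a section of $E|_Z$ whose zeros lie in the closed fibre. We claim that
\begin{equation}\label{eThetaKappa}
\theta(P)=-\kappa(\cF(m-1))\qquad\text{for }m\gg0 .
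\end{equation}

Let $K^p\subset\Omega^p\otimes\cO_\PP$ be the kernel of $\xi\wedge$. Multiplication by $\xi$ gives isomorphisms $(\Lambda^{p-1}E^*)(-1)\cong K^p$ and exact sequences of bundles
\[
0\to K^p\to\Omega^p\otimes\cO_\PP\to K^{p+1}(1)\to0 .
\]
Choose $m$ so that, for all $j\ge m$, we have $P_j=H^0(\cF(j))$ and the sheaves $\cF(j)\otimes K^p$ have no higher cohomology. The kernel of $\xi\wedge$ on $P_j\otimes\Omega^p$ is then $H^0(\cF(j)\otimes K^p)$. For $j>m$ it is the image of $P_{j-1}\otimes\Omega^{p-1}$. So $\cG(P_{\ge m})$ is quasi-isomorphic to its subcomplex which has
\[
H^0(\cF(m)\otimes K^p)=H^0(\cF(m-1)\otimes\Lambda^{p-1}E^*)
\]
in degree $2m-p$. On $Z$ we have $i_X(\xi\wedge\eta)=-\xi\wedge i_X\eta$. Hence, up to an odd shift, this subcomplex computes the hypercohomology of the Koszul complex of $\cF(m-1)$. Since $\theta(P)=\theta(P_{\ge m})$ by Lemma~\ref{lTheta}, we obtain (\ref{eThetaKappa}).

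Lemma~\ref{lRR} now gives $\theta(P)=-\sum n_S\eu(E,X)[\PP T^*_SU]$. Fix $S$ and put $c=N-\dim S\ge1$. The pairs consisting of a point of $\widetilde S$ and a hyperplane containing the fibre of $\widetilde T$ form a $\PP^{c-1}$-bundle over $\widetilde S$. This space is a proper modification of $\PP T^*_SU$, and on it $X$ takes values in $\widetilde T\subset E$. On a fibre $\PP^{c-1}$ the bundle $E/\widetilde T$ is the kernel of $\cO^c\to\cO(1)$, so its top Chern class has degree $(-1)^{c-1}$. By (\ref{eWhitney}) and integration along the fibres,
\[
\eu(E,X)[\PP T^*_SU]=(-1)^{c-1}\Eu(X;S,0).\qedhere
\]
\end{proof}

\subsection{The Symbol Complex}

\begin{defi}
An {\em $X$-module} is a graded $\Omega_U^\bullet$-module $M=\bigoplus M^q$, coherent over $\cO_U$ and supported on $V$, with an $\cO_U$-linear map $\iota$ of degree $-1$ such that $\iota^2=0$ and
\[
\iota(dx_i\wedge u)+dx_i\wedge\iota(u)=X_iu .
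\]
Its {\em symbol complex} at $0$ is $\sigma M=(M_0^\bullet\otimes R,\ \xi\wedge)$.
\end{defi}

The main example is $(\Omega_V^\bullet,i_X)$. Others are the forms modulo torsion on a reduced $V$ and the reflexive forms on a normal $V$. The homology of $(M_0,\iota)$ is annihilated by $I$, so it is finite dimensional. On $\sigma M$ the map $\iota$ is a homotopy from $w$ to zero, so the modules $H^q(\sigma M)$ are admissible.

\begin{theorem}\label{tSymbol}
For every $X$-module $M$,
\[
\chi(M_0,\iota)=\sum_q(-1)^{N+q}\,\theta\bigl(H^q(\sigma M)\bigr).
\]
\end{theorem}

\begin{proof}
Let $C=\bigoplus M_0^q\otimes R_j\otimes\Omega^p$, with total degree $2j-p-q$ and differential
\[
(\xi\wedge{}-\iota)\otimes1+(-1)^q\otimes(\xi\wedge{}+i_X).
\]
The first bracket acts on $M_0\otimes R$ and the second on $R\otimes\Omega^\bullet$. The two summands anticommute and have squares $-w$ and $w$. So $C$ is a complex.

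Filter $C$ by the weight $2j-2q-p$. The first $\xi\wedge$ preserves it, the second bracket raises it by $1$, and $\iota$ raises it by $2$. Hence $(E_1,d_1)$ is the sum of the complexes $\cG(H^q(\sigma M))$, shifted by $q$. So $E_2$ is finite dimensional and
\[
\chi(C)=\sum_q(-1)^q\theta(H^q(\sigma M)).
\]

Next filter by $2j-2p-q$. Only the second $\xi\wedge$ preserves this weight. It is the Koszul differential of the variables $\xi_i$ on $M_0\otimes R$, so $E_1=M_0\otimes R_0\otimes\Omega^N$. The differential $d_1$ is induced by the first bracket. It equals $-\iota$, because $E_1$ has no terms with $j=1$. Therefore $\chi(C)=(-1)^N\chi(M_0,\iota)$.
\end{proof}

\section{Comparing Homological Index and de Rham Cohomology}\label{sDeRham}

Let $M$ be an $X$-module with a {\em differential}. By this we mean a $\CC$-linear sheaf map $d$ of degree $1$ with $d^2=0$ which satisfies the Leibniz rule over $(\Omega_U^\bullet,d)$. Let $\cD$ be the sheaf of differential operators on $U$. As in \cite{Sa} we form the complex of coherent right $\cD$-modules
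\[
\cN=M^\bullet\otimes_{\cO_U}\cD,\qquad u\otimes Q\mapsto du\otimes Q+\sum_i dx_i\wedge u\otimes\frac{\partial}{\partial x_i}Q .
\]
Since $\cD$ is flat over $\cO_U$,
\begin{equation}\label{eDR}
\DR(\cN):=\cN\otimes^L_{\cD}\cO_U=(M^\bullet,d).
\end{equation}
Filter $\cN^q$ by the subsheaves $M^q\otimes F_{j+q}\cD$, where $F$ is the order filtration. The associated graded complex at $0$ is $\sigma M$, and the cohomology modules $\cH^q$ of $\cN$ inherit good filtrations.

\begin{prop}\label{pGraded}
The module $\gr\cH^q_0$ is a subquotient of $H^q(\sigma M)$, and
\[
\chi(M_0,\iota)=\sum_q(-1)^{N+q}\,\theta(\gr\cH^q_0).
\]
\end{prop}

\begin{proof}
The Rees complex $\bigoplus_jF_j\cN_0\,z^j$ consists of finitely generated modules over the Noetherian ring $\bigoplus_jF_j\cD_0\,z^j$. It has no $z$-torsion, and modulo $z$ it is $\sigma M$. Let $A^q$ be its cohomology and $T^q\subset A^q$ the $z$-power torsion, which is annihilated by a single power of $z$. The quotient $A^q/T^q$ is the Rees module of $\cH^q_0$. Write $T[z]$ for the kernel of $z$ on $T$. Up to shifts of the grading we have exact sequences
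\[
0\to A^q/zA^q\to H^q(\sigma M)\to T^{q+1}[z]\to0,
\]
\[
0\to T^q/zT^q\to A^q/zA^q\to\gr\cH_0^q\to0 .
\]
In particular all these modules are admissible.

For $T=T^q$ put $T_i=z^iT/z^{i+1}T$. This is a quotient of $T/zT$, and it vanishes for large $i$. Multiplication by $z$ maps $T_i$ onto $T_{i+1}$ with kernel $(T[z]\cap z^iT)/(T[z]\cap z^{i+1}T)$. Summing over $i$ gives $\theta(T[z])=\theta(T/zT)$. So the torsion terms cancel in the alternating sum of Theorem~\ref{tSymbol}.
\end{proof}

To apply Proposition~\ref{pConormal} we need the $\cH^q$ to be holonomic. For a bounded complex $\cN$ with coherent cohomology, let $\Ch\cN$ be the union of the characteristic varieties of its cohomology modules. We use the following theorems of Kashiwara, and pass freely between left and right modules.

\begin{enumerate}
\item[(K1)] If $\cH$ is holonomic with characteristic cycle $\sum n_S[T^*_SU]$, then $\DR(\cH)$ is constructible and $\chi(\DR(\cH)_x)=\sum(-1)^{\dim S}n_S\Eu_S(x)$. See \cite[Ch.~6]{K2} and \cite[\S4.6]{HTT}.
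\item[(K2)] If a coherent module $\cH$ is holonomic outside an analytic set $A$, then the cone of the map $R\Gamma_{[A]}\cH\to\cH$ from algebraic local cohomology has holonomic cohomology \cite[\S1]{K1}.
\item[(K3)] For a closed submanifold $i\colon A\to U$, the functor $i_+$ is an equivalence between coherent $\cD_A$-modules and coherent $\cD$-modules supported on $A$. It preserves and reflects holonomicity and commutes with $\DR$. Moreover $R\Gamma_{[A]}=i_+i^\dagger$, where $i^\dagger$ is the shifted inverse image. See \cite[Ch.~4]{K3}.
\item[(K4)] Let a submanifold $B$ be non-characteristic for $\cN$. Then the derived restriction $\cN_B$ has coherent cohomology, $\Ch\cN_B$ is the image of $(\Ch\cN)|_B$ in $T^*B$, and $\DR(\cN_B)=\DR(\cN)|_B$ up to a shift. See \cite[Ch.~4]{K3} and \cite[\S4.3]{HTT}.
\end{enumerate}

Holonomicity criteria of the following kind are familiar. We prove the version we need, which does not presuppose constructibility.

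\begin{lemma}\label{lHolonomic}
Let $\cN$ be a bounded complex of $\cD$-modules with coherent cohomology on a complex manifold $U$. If every stalk of $\DR(\cN)$ has finite dimensional cohomology, then the cohomology of $\cN$ is holonomic.
\end{lemma}

\begin{proof}
The set $A$ of points near which $\cN$ is not holonomic is analytic. Indeed it is the projection of a union of components of the conic set $\Ch\cN$. Suppose $A\ne\emptyset$. Passing to a neighbourhood of a regular point, we may assume that $A$ is a connected submanifold. By (K2) and (K1), the complex $R\Gamma_{[A]}\cN$ again satisfies the hypotheses, and it is not holonomic near any point of $A$. By (K3) we are reduced to the case $A=U$.

Now every fibre of $\Ch\cN\to U$ is a cone of positive dimension. Choose $x$ where this dimension takes its least value $b\ge1$. By semicontinuity it equals $b$ near $x$. Choose a $b$-dimensional submanifold $B\ni x$ whose conormal space at $x$ meets the fibre only in $0$. Near $x$ it is non-characteristic. For $y\in B$ near $x$, the fibre of $\Ch\cN$ maps finitely, hence surjectively, to $T^*_yB$. By (K4), $\Ch\cN_B=T^*B$ near $x$, and $\DR(\cN_B)_x$ has finite dimensional cohomology.

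The ring $\Delta=\cD_{B,x}$ is a left and right Noetherian domain, so it has a skew field of fractions $K$. Represent the stalk of $\cN_B$ by a bounded above complex $L$ of finite free left $\Delta$-modules. A finitely generated torsion module has its characteristic variety inside the zero set of a non-zero symbol. Hence there is a cocycle $u\in L^q$, for some $q$, whose class is not torsion. Choose a $K$-linear form $v$ on $K\otimes_\Delta L^q$ which vanishes on coboundaries and has $v(u)\ne0$. After multiplying $v$ on the right by a common denominator we have $v(L^q)\subset\Delta$. Thus $u$ and $v$ give chain maps
\[
\Delta[-q]\to L\to\Delta[-q]
\]
whose composite is right multiplication by a non-zero operator $Q$.

Apply $\omega\otimes_\Delta-$, where $\omega=\Omega^b_{B,x}$. We see that the action of $Q$ on $\omega$ factors through $H^q(\DR(\cN_B)_x)$, so it has finite rank. The same then holds for all iterated commutators of $Q$ with coordinate functions. One of these is multiplication by a non-zero function, which is injective on the infinite dimensional space $\omega$. This is a contradiction.
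\end{proof}

\begin{theorem}\label{tDeRham}
Let $M$ be an $X$-module with a differential, such that $(M_x,d)$ has finite dimensional cohomology for all $x$ near $0$. Then $\alpha_M(x):=\chi(M_x,d)$ is constructible near $0$, the field $X$ is tangent to it, and
\[
\chi(M_0,\iota)=\Ind(X;\alpha_M,0).
\]
In particular, let $V$ be a complex space for which $\alpha_V(x):=\chi(\Omega^\bullet_{V,x},d)$ is defined at all points near $0$. Then every holomorphic vector field $X$ on $V$ with an isolated zero at $0$ satisfies
\[
\IndO(X;V,0)=\Ind(X;\alpha_V,0).
\]
\end{theorem}

\begin{proof}
By (\ref{eDR}) and Lemma~\ref{lHolonomic} the modules $\cH^q$ are holonomic. Let $\sum n_S[T^*_SU]$ be the alternating sum of the germs over $0$ of their characteristic cycles. Since $\gr\cH^q_0$ is admissible, each $S$ that occurs lies in $V$ and $X$ is tangent to it. Propositions~\ref{pGraded} and~\ref{pConormal} give
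\[
\chi(M_0,\iota)=\sum_S(-1)^{\dim S}n_S\Eu(X;S,0).
\]
By (\ref{eDR}) and (K1) we have $\alpha_M=\sum_S(-1)^{\dim S}n_S\Eu_S$.
\end{proof}

For instance, suppose that every germ $(V,x)$ is weighted homogeneous with positive weights. Then the Poincar\'e lemma holds on $V$, so $\alpha_V=\one_V$ and $\IndO$ is the radial index.

Let $\Theta$ be the coherent sheaf of vector fields on $U$ which preserve $\cJ$. We say that $V$ has {\em finitely many orbits} if it has a finite analytic stratification such that every tangent vector of a stratum is the value of a germ in $\Theta$. This holds near $0$ if $V$ is reduced and $\dim\Sing V\le1$, because our field $X$ spans the tangent spaces of $\Sing V\setminus\{0\}$. It also holds for toric varieties and generic determinantal varieties. For such spaces no finiteness hypothesis is needed, and no other weights are possible.

\begin{prop}\label{pOrbits}
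If $V$ has finitely many orbits, then $\alpha_V$ is defined everywhere. It is the only constructible function $\alpha$ on $V$, with all germs in $\Theta$ tangent to it, such that $\IndO(Y;V,x)=\Ind(Y;\alpha,x)$ for every $x\in V$ and every $Y\in\Theta_x$ with an isolated zero on $V$ at $x$.
\end{prop}

\begin{proof}
Let $M=\Omega_V^\bullet$ and $x\in V$. For $Y\in\Theta_x$, the homotopy $i_Y$ shows that the symbol of $Y$ annihilates the cohomology of the symbol complex at $x$. So it annihilates the subquotients $\gr\cH^q_x$. Hence $\Ch\cN$ lies in the union of the conormal bundles of the strata. Thus $\cN$ is holonomic, and $\alpha_V$ is defined by (K1). Since these symbols vanish on $\Ch\cN$, all germs in $\Theta$ are tangent to $\alpha_V$. Theorem~\ref{tDeRham} applies at every point.

Next we show that each $x\in V$ is an isolated zero of some $Y$. Let $Y_1,\dots,Y_l$ generate ${\mathfrak m}_x\Theta_x$. At a nearby point $y\ne x$ of a stratum $A$, the condition $\sum t_iY_i(y)=0$ has codimension at least $\dim A$ in $\CC^l$. So the set of such pairs $(y,t)$ has dimension at most $l$. For almost all $t$ the zeros of $\sum t_iY_i$ on $V$ near $x$ are therefore countable, hence isolated.

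Suppose that $\beta=\sum b_S\Eu_S$ is a non-zero difference of two functions with the stated property. Choose $S$ of largest dimension with $b_S\ne0$, a general point $x\in S$, and $Y$ as above. Then $\Ind(Y;\beta,x)$ is $b_S$ times the Poincar\'e--Hopf index of $Y|_S$, which is positive. This contradicts $\Ind(Y;\beta,x)=0$.
\end{proof}

\begin{corol}\label{cIsolated}
Let $(V,0)$ be reduced of pure dimension $n>0$ with an isolated singularity. Then
\[
\Indhom(X;V,0)-\Indrad(X;V,0)=\chi\bigl(\cO_{V,0}\xrightarrow{d}\cdots\xrightarrow{d}\Omega^n_{V,0}\bigr)-1 .
\]
If $V$ is a complete intersection, then $\Indhom(X;V,0)=\IndGSV(X;V,0)$.
\end{corol}

\begin{proof}
Here $\alpha_V=\one_V+(\alpha_V(0)-1)\one_{\{0\}}$. Theorem~\ref{tDeRham} and (\ref{eRadial}) give $\IndO=\Indrad+\alpha_V(0)-1$. Subtracting $\sum_{p>n}(-1)^p\dim\Omega^p_{V,0}$ from both sides proves the formula.

For a complete intersection, Greuel \cite{Gr} showed that $0\to\CC\to\cO_{V,0}\to\cdots\to\Omega^n_{V,0}$ is exact and that $\dim\Omega^n_{V,0}/d\Omega^{n-1}_{V,0}$ is the Milnor number $\mu$. So the right hand side is $(-1)^n\mu$, which equals $\IndGSV-\Indrad$ by \cite[Ch.~3]{BSS}.
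\end{proof}

The formula answers \cite[Question 8.5]{Se}, and the last assertion is the theorem of \cite{BEG}.

\section{The General Case}\label{sGeneral}

We now assume nothing about the de Rham cohomology. The argument extends, stratum by stratum, the perturbation method which Bonatti and G\'omez-Mont \cite{BG,G} used for isolated singularities. By a {\em pair} $(Y,x)$ we mean a point $x\in V$ and a germ $Y\in\Theta_x$ which has an isolated zero on $V$ at $x$. We put $\Eu(Y;S,x)=0$ if $x\notin S$.

\begin{lemma}[cf.\ \cite{GG}]\label{lConservation}
Let $Y_t$ be a holomorphic family of sections of $\Theta$ near $x$, such that $(Y_0,x)$ is a pair. For small $t$,
\[
\IndO(Y_0;V,x)=\sum_y\IndO(Y_t;V,y),
\]
where $y$ runs over the finitely many zeros of $Y_t$ on $V$ near $x$. The same holds for $\Eu(\,\cdot\,;S,\,\cdot\,)$ if $S\subset V$ and all $Y_t$ are tangent to $S$.
\end{lemma}

\begin{proof}
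Choose a small ball around $x$ and then a small ball of parameters, so that the set of zeros on $V$ is finite over the latter. Restricting to lines, we may assume that $t$ varies in a disc. Pull back $\Omega^\bullet_V$ to the product and contract with $Y_t$. The homology sheaves of this complex are supported on the zero set, so their direct images $\cF_i$ on the disc are coherent. Each $t-t_0$ is a non-zero-divisor on the terms of the complex. By the long exact sequence, the sum of the indices of $Y_{t_0}$ is $\sum(-1)^i\rank\cF_i$, which does not depend on $t_0$.

The last assertion is the homotopy invariance of the Euler class.
\end{proof}

For $x\in V$ let $\rho(x)=\dim\{Y(x):Y\in\Theta_x\}$. The sets $V_r=\{x\in V:\rho(x)\le r\}$ are analytic, and we give them the reduced structure. The local flows of $\Theta$ preserve $\cJ$, hence $\Theta$. So they preserve each $V_r$, its singular locus and its irreducible components.

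Let $\Sigma_r$ be the set of $r$-dimensional irreducible components of $V_r$ which do not lie in $V_{r-1}$. For $S\in\Sigma_r$ put
\[
S^\circ=S\setminus(V_{r-1}\cup\Sing V_r).
\]
This is a connected manifold whose tangent spaces are spanned by $\Theta$. So compositions of local flows act transitively on it.

\begin{lemma}\label{lRigid}
If $(Y,x)$ is a pair and $r=\rho(x)$, then $x\in S^\circ$ for some $S\in\Sigma_r$.
\end{lemma}

\begin{proof}
Near $x$ the values of $\Theta$ form a vector bundle of rank $r$ on $V_r$. The field $Y$ is a section of it with an isolated zero, so $\dim_xV_r\le r$. On the other hand, every analytic set through $x$ which is invariant under the flows has dimension at least $r$ at $x$. Applied to $V_r$ and to $\Sing V_r$, this shows that $V_r$ is smooth of dimension $r$ at $x$.
\end{proof}

\begin{theorem}\label{tGeneral}
Let $V\subset U$ be any closed complex subspace. There are integers $a_S$, for $S\in\bigcup_r\Sigma_r$, such that the constructible function $\alpha=\sum a_S\Eu_S$ satisfies
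\[
\IndO(Y;V,x)=\Ind(Y;\alpha,x)\qquad\text{for every pair }(Y,x).
\]
\end{theorem}

\begin{proof}
The family of the sets $S$ is locally finite, and all germs in $\Theta$ are tangent to them. We construct the $a_S$ by descending induction on $r$, beginning with $r=N$. Suppose that they have been chosen for $\dim S>r$, in such a way that
\[
\varepsilon(Y,x):=\IndO(Y;V,x)-\sum_{\dim S>r}a_S\Eu(Y;S,x)
\]
vanishes on all pairs with $\rho(x)>r$. Fix $S\in\Sigma_r$. Near a point of $S^\circ$, all points of $V\setminus S^\circ$ have $\rho>r$. So by Lemma~\ref{lConservation}, the number $\varepsilon$ at a point of $S^\circ$ is conserved under perturbation when one counts only the zeros on $S^\circ$.

Call a pair $(Y,x)$ with $x\in S^\circ$ {\em simple} if $x$ is a non-degenerate zero of $Y|_S$. For $r=0$ this is no condition. We claim that $\varepsilon$ has the same value on all simple pairs. It is invariant under the flows, so it suffices to compare two simple pairs $(Y_0,x)$ and $(Y_1,x)$ at the same point.

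Put $Y_t=(1-t)Y_0+tY_1$, and let $I_t\subset\cO_{V,x}$ be the ideal of its components. Let $l$ bound the colengths of $I_0$ and $I_1$. The condition
\[
\dim\cO_{V,x}/(I_t+{\mathfrak m}_x^{l+1})\le l
\]
is Zariski open in $t$, and by Nakayama's lemma it implies ${\mathfrak m}_x^l\subset I_t$. Non-degeneracy on $S$ is Zariski open as well. Hence $(Y_t,x)$ is a simple pair for all $t$ in a set which has finite complement in $\CC$ and contains $0$ and $1$. When $t$ varies slightly in this set, $x$ remains the only nearby zero on $S$. So $\varepsilon(Y_t,x)$ is locally constant on a connected set, and the claim follows.

Let $a_S$ be the common value, or $0$ if there are no simple pairs. Let $(Y,x)$ be any pair with $x\in S^\circ$. Choose $Y'_1,\dots,Y'_r\in\Theta_x$ whose values span $T_xS$. By Sard's theorem, for general small $t\in\CC^r$ the field $Y-\sum t_iY'_i$ has only non-degenerate zeros on $S$ near $x$. Their number is the Poincar\'e--Hopf index $\Eu(Y;S,x)$. By conservation,
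\[
\varepsilon(Y,x)=a_S\Eu(Y;S,x).
\]

Do this for all $S\in\Sigma_r$. Points with $\rho>r$ lie on none of these sets, and a point of $S^\circ$ lies on no other member of $\Sigma_r$. Together with Lemma~\ref{lRigid} this establishes the induction hypothesis for $r-1$.
\end{proof}

\section{Algebraic Formulae}\label{sFormulae}

We return to a fixed field $X$ on an arbitrary $V$. The filtration which Serre \cite[Ch.~IV, A.3]{Ser} uses for Koszul complexes reduces the homology to linear algebra in finite dimensional spaces.

\begin{theorem}\label{tLength}
Let $M$ be an $X$-module. For $m\gg0$ the projection of $(M_0,\iota)$ onto the finite dimensional complex with terms $M_0^p/I^{m-p}M^p_0$ is a quasi-isomorphism. In particular
\[
\IndO(X;V,0)=\sum_{p=0}^N(-1)^p\dim\Omega^p_{V,0}/I^{m-p}\Omega^p_{V,0}\qquad(m\gg0).
\]
In the situation of Corollary~\ref{cIsolated}, the sum over $p\le n$ is $\Indhom(X;V,0)$.
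\end{theorem}

\begin{proof}
Let $m_0$ be the top degree of $M_0$. For $m\ge m_0$ the modules $I^{m-p}M_0^p$ form a subcomplex $F^m$ of $(M_0,\iota)$. The sum $\bigoplus_{m\ge m_0}F^m$ is a complex of finitely generated graded modules over the Rees algebra $\bigoplus_j I^j$. The generators $X_i$ of this algebra act by maps $F^m\to F^{m+1}$. These maps are null-homotopic, because $dx_i\wedge$ sends $F^m$ to $F^{m+1}$. So the homology of the sum is finitely generated over $\cO$, and $F^m$ is exact for $m\gg0$.

At an isolated singularity the terms with $p>n$ equal $(-1)^p\dim\Omega^p_{V,0}$ for large $m$. This gives the last assertion.
\end{proof}

\subsection{Polar Multiplicities}

Let $S$ be a reduced germ of pure dimension $s\ge1$ and let $0\le j<s$. The polar variety $\Gamma_j(S)$ is the closure of the set of regular points of $S$ at which the differentials of $s-j+1$ general linear forms are dependent. It is empty or has codimension $j$ in $S$. We write $e(I;\Gamma)$ for the Samuel multiplicity of $I$ on $\Gamma$. The next statement combines the Segre class formula of \cite{LZ} with the argument of L\^e and Teissier \cite{LT}, who treat the maximal ideal.

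\begin{prop}\label{pPolar}
If $S\subset V$ and $X$ is tangent to $S$, then
\[
\Eu(X;S,0)=\sum_{j=0}^{s-1}(-1)^je(I;\Gamma_j(S)).
\]
\end{prop}

\begin{proof}
The zero scheme of $X$ on $\widetilde S$ is defined by $I$. Let $\widehat S$ be its blow-up, with exceptional divisor $D$. By (\ref{eWhitney}),
\[
\Eu(X;S,0)=\int_Dc_{s-1}(\widetilde T/\cO(D))=\sum_{j=0}^{s-1}(-1)^j\int_Dc_j(\widetilde T^*)\,c_1(\cO(-D))^{s-1-j}.
\]
The bundle $\widetilde T^*$ is generated by the constant $1$-forms. Let $\widehat\Gamma_j\subset\widehat S$ be the locus where $s-j+1$ general ones are dependent. By Kleiman's transversality theorem it is empty or generically reduced of pure codimension $j$, and it meets $D$ and the preimage of $\Sing S$ properly. Hence it represents $c_j(\widetilde T^*)$, and as a cycle it is the blow-up of $\Gamma_j(S)$ along $I$. So the $j$-th integral is $e(I;\Gamma_j(S))$ by \cite[\S4.3]{F}.
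\end{proof}

\begin{corol}\label{cClosure}
For every germ $(V,0)$ there are finitely many reduced germs $\Gamma_a\subset V$ and integers $b_a$ such that the following holds. If $X$ has an isolated zero, and the $\Gamma_a$ of positive dimension, which are polar varieties, are formed with sufficiently general linear forms, then
\[
\IndO(X;V,0)=\sum_ab_a\,e(I;\Gamma_a).
\]
In particular $\IndO(X;V,0)$ depends only on $V$ and on the integral closure of $I\cO_{V,0}$.
\end{corol}

\begin{proof}
Combine Theorem~\ref{tGeneral} with Proposition~\ref{pPolar}, and note that $\Eu(X;\{0\},0)=1=e(I;\{0\})$. For two given fields the same general linear forms can be used, and multiplicities depend only on the integral closure.
\end{proof}

\subsection{Examples}

The first two examples show that the equality of \cite{BEG} fails if either of its hypotheses on $V$ is omitted. The third shows that Theorem~\ref{tGeneral} is not contained in Theorem~\ref{tDeRham}.

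\begin{exam}
Let $V\subset\CC^5$ be the cone over the rational normal quartic. By the computation in \cite{EGS}, the complex $\cO_{V,0}\to\Omega^1_{V,0}\to\Omega^2_{V,0}$ has Euler characteristic $11$. So Corollary~\ref{cIsolated} gives
\[
\Indhom(X;V,0)=\Indrad(X;V,0)+10
\]
for every $X$. The two smoothings of $V$ found by Pinkham \cite{P} have Milnor numbers $1$ and $0$. The total indices of $X$ on their Milnor fibres are $\Indrad+1$ and $\Indrad$.
\end{exam}

\begin{exam}
Let $V'\subset\CC^{n+1}$, $n>0$, be an isolated hypersurface singularity with Milnor number $\mu$ and Tjurina number $\tau>0$. Put $V=V'\times\CC$ and $L=\{0\}\times\CC$. Integration in the last variable $z$ shows that the de Rham cohomology of $V$ at a point of $L$ is that of $(V',0)$. By Greuel's theorem and the equality $\dim\Omega^{n+1}_{V',0}=\tau$,
\[
\alpha_V=\one_V+(-1)^n(\mu-\tau)\one_L .
\]
The Euler characteristics of the Milnor fibres form the function $\psi=\one_V+(-1)^n\mu\one_L$. Let $X$ be any field on $V$ with an isolated zero, and let $\nu$ be the order of $X|_L$ at $0$. Theorem~\ref{tDeRham} gives
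\begin{align*}
\IndO(X;V,0)&=\Ind(X;\one_V,0)+(-1)^n(\mu-\tau)\nu\\
&=\Ind(X;\psi,0)-(-1)^n\tau\nu .
\end{align*}
Every $\nu\ge1$ occurs: add $z^\nu\partial/\partial z$ to a field on $V'$ with an isolated zero. So the homological index and the index weighted by the Milnor fibres do not even differ by a constant.
\end{exam}

\begin{exam}\label{exInfinite}
Let $g$ be a function of two variables with an isolated critical point at $0$ and $g(0)=0$, which does not lie in its Jacobian ideal. An example is $g=u_1^5+u_2^5+u_1^2u_2^2$. Let $A$ be its Milnor algebra. In the coordinates $(u,v,t)\in\CC^2\times\CC^2\times\CC$, define $W\subset\CC^5$ by the partial derivatives of $g(u)$ and $g(v)$ together with $g(u)+tg(v)$. On $W$ we have $dg(u)=dg(v)=0$, and hence $g(v)\,dt=0$. So $h(t)g(v)$ is a closed function for every polynomial $h$.

Suppose that this function is zero on $(W,0)$. Then
\[
h(t)g(v)=c\cdot(g(u)+tg(v))\qquad\text{for some }c\in(A\otimes_\CC A)\{t\}.
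\]
The zero divisors of $A\{t\}$ are nilpotent. Setting $v=0$ therefore gives $c(0,0,t)=0$, and setting $u=0$ gives $h(t)=tc(0,0,t)=0$. Thus $H^0(\Omega^\bullet_{W,0},d)$ is infinite dimensional.

Now let $V\subset\CC^5\times\CC$ be the inverse image of $W$ under $\pi(x,y)=yx$. The field
\[
X=\sum_{i=1}^5x_i\frac{\partial}{\partial x_i}-y\frac{\partial}{\partial y}
\]
annihilates all pull-backs under $\pi$. So it is tangent to $V$, and its zero is isolated. These pull-backs are exactly the invariants of the circle action $(\lambda x,\lambda^{-1}y)$. Averaging over the circle shows that $\pi^*\colon\cO_{W,0}\to\cO_{V,0}$ is injective. Hence $H^0(\Omega^\bullet_{V,0},d)$ is infinite dimensional and $\alpha_V(0)$ is undefined, while Theorems~\ref{tSymbol}, \ref{tGeneral} and~\ref{tLength} still apply.
\end{exam}

\end{document}
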